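\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage,palatino}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[capitalize]{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tv}{\mathrm{TV}}
\DeclareMathOperator{\forr}{forr}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\IP}{IP}

\title{2 Fast 2 Forrious: Extremal Forrelation Is Hard for Adaptive Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{extremal Forrelation problem}, an algorithm queries two Boolean functions on $n$ bits whose Forrelation is $1$ or $-1$, and has to say which. One quantum query gives the answer with certainty. Girish and Servedio proved a classical lower bound of $\widetilde\Omega(2^{n/4})$ queries and conjectured $\widetilde\Omega(2^{n/2})$. Canonne, Chen, and Mestre then proved a bound of $2^{n/2-O(\sqrt n)}$ for non-adaptive algorithms. We show that every randomized algorithm, adaptive or not, needs $2^{n/2-O(n/\log n)}$ queries, which establishes the conjectured exponent. The proof constructs bent functions that, together with their duals, look uniformly random to any algorithm making fewer queries. We also show that the non-adaptive complexity is $\Theta(2^{n/2})$.
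\end{abstract}

\section{Introduction}

Query complexity is one of the few settings in which a quantum speedup can be proved outright, and Aaronson's \emph{Forrelation} problem~\cite{Aar10} shows how far a single quantum query can go. The problem asks whether one Boolean function on $n$ bits is correlated or anticorrelated with the Fourier transform of another. When the correlation is promised to be a suitable constant in absolute value, one quantum query decides this with bounded error. Randomized algorithms need $\widetilde\Omega(2^{n/2})$ queries, as shown by Aaronson and Ambainis~\cite{AA18}, and $O(2^{n/2})$ are enough~\cite{AA18,BGGS21}. The hard instances of~\cite{AA18} are rounded Gaussians, whose correlation does not go beyond about $2/\pi$.

When the correlation is exactly $\pm1$, the quantum algorithm never errs, and the instances are \emph{bent} functions paired with their duals. Girish and Servedio~\cite{GS26} used this connection to prove a lower bound of $\widetilde\Omega(2^{n/4})$ for this extremal problem, and conjectured that $\widetilde\Omega(2^{n/2})$ holds. Canonne, Chen, and Mestre~\cite{CCM26} obtained $2^{n/2-O(\sqrt n)}$ against non-adaptive algorithms. They also sketched an adaptive algorithm that solves their instances with $\widetilde O(2^{3n/8})$ queries, so a proof of the conjecture calls for different instances. To our knowledge, the bound of~\cite{GS26} has remained the best one for general algorithms. Our main result determines the exponent.

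\begin{theorem}[Main result (informal, see \cref{thm:main})]\label{thm:informal}
Every randomized classical algorithm for extremal Forrelation, \emph{adaptive or not}, must make $2^{n/2-O(n/\log n)}$ queries.
\end{theorem}

\noindent The conjecture as stated in~\cite{GS26} allows a loss of only $\mathrm{poly}(n)$, whereas we lose $2^{O(n/\log n)}$. That sharper form remains open.

\paragraph{What does this buy us?} \Cref{thm:informal} gives a partial function on $N$ bits with exact quantum query complexity $1$ and randomized query complexity $N^{1/2-o(1)}$. The exponent is optimal, because any one-query quantum algorithm can be simulated with $O(\sqrt N)$ classical queries~\cite{AA18,BGGS21}. Thus forbidding a one-query algorithm to err costs nothing in the exponent of the best separation. Recent work on exact quantum advantage uses more queries and other promises. Oral and Podder~\cite{OP26} treat Forrelation $\pm1/2$, solved exactly with three queries, and Ye~\cite{Ye26} separates $O_\varepsilon(1)$ exact queries from $N^{1-\varepsilon}$ randomized ones.

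\paragraph{Additional results.} For non-adaptive algorithms we remove the loss altogether. This improves the bound of~\cite{CCM26}, on the same instances.

\begin{theorem}\label{thm:na}
Every non-adaptive randomized algorithm for extremal Forrelation must make $\Omega(2^{n/2})$ queries.
\end{theorem}

\noindent This is tight, since the $O(2^{n/2})$-query algorithm of~\cite[Theorem~1]{BGGS21} is non-adaptive. The instances behind \cref{thm:informal} also give a lower bound in property testing, where the best previous bound we know of is $\Omega(2^{n/4})$~\cite{GWX13}.

\begin{corollary}\label{cor:testing}
Distinguishing bent functions from functions that are $1/10$-far from every bent function requires $2^{n/2-O(n/\log n)}$ adaptive queries.
\end{corollary}

\paragraph{Notation.} Throughout, $n$ is even (otherwise there are no instances), $m=n/2$, and $M=2^m$. We write $\langle x,y\rangle$ for the standard inner product over $\F_2$, and $\chi_f=(-1)^f$. For a word $z$, $z_{<i}$ is the prefix $z_1\cdots z_{i-1}$ and $z_{>j}$ is the suffix starting at $z_{j+1}$. The length of the longest common prefix of $z$ and $z'$ is $\lcp(z,z')$. For a set $Z$ of words, $\lcp(z,Z)=\max_{z'\in Z}\lcp(z,z')$, and $\lcp(z,\emptyset)=0$.

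\subsection{High-level overview}

\paragraph{A reminder on transcripts.} A randomized algorithm is a mixture of deterministic ones, so it suffices to fool deterministic algorithms on a random instance. The \emph{transcript} of such an algorithm lists its queries and their answers. Our instances will have Forrelation $(-1)^s$ for a secret bit $s$. Let $\mu_s$ be the resulting distribution of the transcript, and let $\rho$ be its distribution when $f$ and $g$ are independent uniformly random functions. Success with probability $2/3$ forces $\|\mu_0-\mu_1\|_{\tv}\ge1/3$. We show instead that $\mu_0$ and $\mu_1$ are both close to $\rho$.

\subsubsection{The hard instances}\label{sec:construction}

Let $n$ be large, and set
\[
r=\lfloor\tfrac14\log_2n\rfloor,\qquad k=\lfloor m/r\rfloor,\qquad B=2^k,\qquad n_0=n-2kr .
\]
Let $\F$ be the field with $B$ elements, and $\Tr\colon\F\to\F_2$ its trace. We first work with points $p=(u,v)\in\F^r\times\F^r$ and the nondegenerate form $[(u,v),(u',v')]=\Tr(u\cdot u'+v\cdot v')$. To each \emph{label} $z\in\F^r$ we attach the $r\times r$ matrix $A(z)$ with entries
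\begin{equation}\label{eq:A}
A_{ij}(z)=\begin{cases}z_{i-1}^{\,j}+z_{j+1}^{\,r+i}&\text{if }j\le i-2,\\0&\text{otherwise,}\end{cases}
\end{equation}
where the superscripts are powers in $\F$. It defines a subspace and its orthogonal complement,
\[
K_z=\{(A(z)v,v):v\in\F^r\},\qquad K_z^\perp=\{(u,A(z)^{T}u):u\in\F^r\}.
\]
We make the following independent, uniformly random choices.
\begin{enumerate}
\item \emph{Offsets} $a_w,b_w\in\F$, one pair for each word $w$ over $\F$ of length less than $r$. Put $a(z)_i=a_{z_{<i}}$ and $b(z)_j=b_{z_{>j}}$, and define
\[
\phi_z=(z+a(z),0),\quad\psi_z=(0,z+b(z)),\quad C_z=\phi_z+K_z,\quad D_z=\psi_z+K_z^\perp .
\]
\item A function $h\colon\F^r\to\F_2$.
\item A \emph{key}: an $\F_2$-linear bijection $x\mapsto(Gx,Hx)$ from $\F_2^n$ to $\F^{2r}\times\F_2^{n_0}$. Let $(G',H')$ be the unique linear bijection with $\langle x,y\rangle=[Gx,G'y]+\langle Hx,H'y\rangle$ for all $x,y$. It is uniformly distributed too.
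\end{enumerate}
The sets $C_z$ partition $\F^{2r}$, and so do the sets $D_z$ (\cref{lem:partition}). We may therefore define
\begin{equation}\label{eq:f0g0}
f_0(p)=[p,\psi_z]+h(z)\ \text{ for }p\in C_z,\qquad g_0(p)=[\phi_z,p]+h(z)+s\ \text{ for }p\in D_z .
\end{equation}
Finally, let $\IP$ be the inner product of the two halves of a vector in $\F_2^{n_0}$, which serves only to use up the leftover coordinates. The instance is
\[
f(x)=f_0(Gx)+\IP(Hx),\qquad g(y)=g_0(G'y)+\IP(H'y).
\]

\paragraph{What is borrowed, and what is not?} Hiding a bent function behind a random linear map goes back to~\cite{GWX13,GS26}. Formula~\eqref{eq:f0g0}, which matches pieces in pairs and gives each pair a random bit, is that of~\cite{CCM26}. Partitions into affine subspaces have also been used to construct bent functions, for instance in~\cite{Agi08}.

The instances of~\cite{GS26,CCM26} belong to the completed Maiorana--McFarland class~\cite{McF73}: all their pieces are cosets of \emph{one} subspace. The adaptive attack in~\cite{CCM26} works by learning that subspace. We let the direction $K_z$ vary from piece to piece. The difficulty is that the pieces must tile the space and so must their orthogonal partners. This is the purpose of~\eqref{eq:A}. Row $i$ of $A(z)$ depends only on $z_{<i}$, so the $C_z$ are the leaves of a decision tree that computes $z$ from left to right. Column $j$ depends only on $z_{>j}$, so the $D_z$ are the leaves of a tree that computes $z$ from right to left.

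\subsubsection{Outline of the proof}

Near $2^{n/2}$ queries, many pairs of queries land in a common piece, so we cannot argue that collisions never occur. We show that they go unnoticed, in two steps.

The first step removes adaptivity. For a distribution $\mu$ on inputs and a set $X$ of positions, consider
\[
V_\mu(X)=\sum_{\emptyset\ne S\subseteq X}\Lambda^{|S|}\,\widehat\mu(S)^2,\qquad\Lambda=16(n+1).
\]
With $\Lambda$ replaced by $1$, this would be the $\chi^2$-divergence from uniform seen by a non-adaptive algorithm querying $X$. \Cref{lem:adaptive} says that the factor $\Lambda^{|S|}$ pays for adaptivity: it suffices that $V_\mu(X)$ be small for the sets $X$ that the algorithm queries \emph{on a uniformly random input}. Those sets are independent of the key, which we can therefore fix and assume to be generic for $X$. Handling bad events in the ideal experiment is familiar from Patarin's H-coefficient technique~\cite{Pat08}.

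\smallskip\noindent\textbf{From Fourier coefficients to cycles.} The second step bounds $V_\mu(X)$. Because of the random bits $h(z)$, a set $S$ contributes only when it meets each label an even number of times. Squaring brings in two independent labellings. Each query then becomes an edge joining its two labels, much as in cuckoo hashing~\cite{PR04}, and only unions of cycles contribute. (A second moment leads to cycles in~\cite{CCM26} too, in a different graph.) Our labels are far from independent, since nearby leaves of the tree share most of their offsets. \Cref{lem:cycles} handles this by revealing the tree along a cycle and charging each step for how deeply it re-enters the part already revealed.

\paragraph{Organization of the paper.} \Cref{sec:prelim} collects definitions, and \cref{sec:main} proves \cref{thm:informal}. \Cref{app:na} proves \cref{thm:na} and does not depend on \cref{sec:main}. \Cref{app:testing} derives \cref{cor:testing}.

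\section{Preliminaries}\label{sec:prelim}

\subsection{Boolean Functions}

\begin{definition}[Extremal Forrelation]
For $f,g\colon\F_2^n\to\F_2$, let
\[
\forr(\chi_f,\chi_g)=2^{-3n/2}\sum_{x,y}(-1)^{f(x)+g(y)+\langle x,y\rangle}.
\]
Given the promise that this is $1$ or $-1$, the problem is to find its sign with probability at least $2/3$. A query returns one value of $f$ or of $g$.
\end{definition}

\begin{definition}[Bent functions]
A function $f$ is \emph{bent} with \emph{dual} $\tilde f$ if $\sum_x(-1)^{f(x)+\langle x,y\rangle}=2^{n/2}(-1)^{\tilde f(y)}$ for all $y$.
\end{definition}

If $f$ is bent and $g=\tilde f+s$, then $\forr(\chi_f,\chi_g)=(-1)^s$. We view $(\chi_f,\chi_g)$ as one vector $\omega\in\{\pm1\}^{\mathcal I}$, where $\mathcal I$ consists of two copies of $\F_2^n$. For a distribution $\mu$ on such vectors, let $\widehat\mu(S)=\E[\omega_S]$, where $\omega_S=\prod_{i\in S}\omega_i$. By Fourier inversion, for $X\subseteq\mathcal I$ and $\tau\in\{\pm1\}^X$,
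\begin{equation}\label{eq:inversion}
\Pr_{\omega\sim\mu}[\omega|_X=\tau]=2^{-|X|}\sum_{S\subseteq X}\widehat\mu(S)\,\tau_S .
\end{equation}

\subsection{Linear Algebra}

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item Let $K$ be a subspace of an $\F_2$-space with a nondegenerate symmetric form $[\cdot,\cdot]$. Then $\sum_{p\in\phi+K}(-1)^{[p,p']}$ is $|K|(-1)^{[\phi,p']}$ if $p'\in K^\perp$, and is $0$ otherwise.
\item A uniformly random subspace of $\F_2^n$ of codimension $c$ contains $t$ given linearly independent vectors with probability at most $2^{-ct}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds because a nontrivial character of $K$ sums to zero. In the second, the probability is $0$ if $t>n-c$, and otherwise equals $\prod_{i<t}(2^{n-c}-2^i)/(2^n-2^i)$.
\end{proof}

\section{Main result: a \texorpdfstring{$2^{(\frac12-o(1))n}$}{2\^{}((1/2-o(1))n)} Adaptive Lower Bound}\label{sec:main}

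\subsection{The Result}

\begin{theorem}\label{thm:main}
For all sufficiently large even $n$, each $s\in\F_2$, and every deterministic adaptive algorithm making at most $B^{r-12}$ queries,
\[
\|\mu_s-\rho\|_{\tv}\le3B^{-1/4}.
\]
Consequently, every randomized algorithm for extremal Forrelation makes more than $B^{r-12}=2^{n/2-O(n/\log n)}$ queries.
\end{theorem}

The constants are not optimized. For the rest of this section, put
\[
d=r-11,\qquad R=4^d,\qquad\Lambda=16(n+1).
\]
Since $\log_2B=\Theta(n/\log n)$ and $R\le\sqrt n$,
\begin{equation}\label{eq:slack}
(2r)^r,\ \ 2^d,\ \ R,\ \text{ and }\ (4\Lambda)^R\ \text{ are all }B^{o(1)}.
\end{equation}
We assume that $n$ is large enough for any fixed product of these and of constants to be at most $B$. The last quantity in~\eqref{eq:slack} is what limits us to $r=O(\log n)$.

\paragraph{The plan.} \Cref{sec:properties} checks that the instances are valid, and \cref{sec:adaptive} reduces adaptive algorithms to fixed query sets. \Cref{sec:good} identifies the keys that are generic for a query set. For such keys, \cref{sec:cells,sec:cycles} bound the contribution of the cycles. \Cref{sec:together} combines these steps.

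\subsection{Basic properties of the instances}\label{sec:properties}

For $w\in\F^{i-1}$, define the linear form
\begin{equation}\label{eq:lambda}
\lambda_w(u,v)=u_i+\sum_{j\le i-2}A_{ij}(w)\,v_j .
\end{equation}
This makes sense because $A_{ij}(z)$ involves only $z_{j+1}$ and $z_{i-1}$.

\begin{lemma}\label{lem:partition}
Each point $p$ lies in $C_z$ for exactly one label $z=\theta(p)$, and in $D_z$ for exactly one label $z=\theta'(p)$. The function $f$ is bent, and $\forr(\chi_f,\chi_g)=(-1)^s$.
\end{lemma}
\begin{proof}
We have $p=(u,v)\in C_z$ if and only if
\begin{equation}\label{eq:theta}
z_i=\lambda_{z_{<i}}(p)+a_{z_{<i}}\qquad(1\le i\le r),
\end{equation}
and these equations determine $z_1,\dots,z_r$ in turn. Likewise, $p\in D_z$ if and only if
\begin{equation}\label{eq:thetaprime}
z_j=v_j+\sum_{i\ge j+2}A_{ij}(z)\,u_i+b_{z_{>j}}\qquad(1\le j\le r).
\end{equation}
The right side involves only $z_{>j}$, so these equations determine $z_r,\dots,z_1$ in turn.

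Now fix $p'$ and write
\[
\sum_p(-1)^{f_0(p)+[p,p']}=\sum_z(-1)^{h(z)}\sum_{p\in C_z}(-1)^{[p,\psi_z+p']}.
\]
By \cref{lem:linear}, the inner sum vanishes unless $p'\in D_z$. In that case it equals $B^r(-1)^{[\phi_z,p']}$, as $[\phi_z,\psi_z]=0$. So the total is $B^r(-1)^{g_0(p')+s}$. The function $\IP$ is bent and is its own dual. The definition of $(G',H')$ now gives $\sum_x(-1)^{f(x)+\langle x,y\rangle}=2^{n/2}(-1)^{g(y)+s}$.
\end{proof}

Apart from the shape of~\eqref{eq:lambda} and~\eqref{eq:theta}, the analysis uses one property of $A$.
\begin{quote}
(P) If $(v_1,\dots,v_{i-2})\ne0$ and $w_1,\dots,w_{i-2}$ are fixed, then $\lambda_w(u,v)$ is a nonconstant polynomial in $w_{i-1}$ of degree at most $2r$.
\end{quote}
Indeed, up to a constant term this polynomial is $\sum_{j\le i-2}v_jw_{i-1}^{\,j}+v_{i-2}w_{i-1}^{\,r+i}$.

The labelling $\theta'$ behaves in the same way. As a polynomial in $z_{j+1}$, the sum in~\eqref{eq:thetaprime} is $\sum_{i\ge j+2}u_iz_{j+1}^{\,r+i}+u_{j+2}z_{j+1}^{\,j}$ up to a constant term. Exchange $u$ with $v$, and reverse the order of the coordinates of $u$, $v$ and $z$. Then~\eqref{eq:thetaprime} takes the form of~\eqref{eq:lambda} and~\eqref{eq:theta}, with different coefficients that again satisfy (P). \emph{Everything proved for $\theta$ and $G$ in \cref{sec:good,sec:cells,sec:cycles} therefore also holds for $\theta'$ and $G'$}, after this change of coordinates.

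\subsection{The Price of Adaptivity}\label{sec:adaptive}

The next lemma is a weighted relative of the Fourier growth bounds for decision trees of Tal~\cite{Tal20} and of Sherstov, Storozhenko, and Wu~\cite{SSW23}. Martingale arguments were used for such bounds by Girish, Tal, and Wu~\cite{GTW21}. The feature we need is that only subsets of the set actually queried enter the bound.

\begin{lemma}\label{lem:adaptive}
Let $n\ge7$, let $\mu$ be a distribution on $\{\pm1\}^{\mathcal I}$, and let $V_\mu(X)=\sum_{\emptyset\ne S\subseteq X}\Lambda^{|S|}\widehat\mu(S)^2$. Fix a deterministic algorithm, and let $X$ be the set it queries on a uniformly random input. For every $0<\eta\le1$, the total variation distance between its transcripts under $\mu$ and under the uniform distribution is at most
\[
\Pr[V_\mu(X)>\eta]+2\eta^{1/4}.
\]
\end{lemma}
\begin{proof}
Put $\nu=n+1$, so that $|\mathcal I|=2^\nu$ and $\Lambda=16\nu$. We may assume that no query is repeated. Run the algorithm on a uniform input $\omega$, and let $X_t$ be the set queried by time $t$. This set stays unchanged once the algorithm halts, so $X=X_{2^\nu}$. Let $c_S=\widehat\mu(S)$ for $S\ne\emptyset$, and $c_\emptyset=0$. For every $U\subseteq\mathcal I$, define
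\[
P_U(t)=\sum_{S\subseteq X_t\setminus U}c_{S\cup U}\,\omega_S,\qquad
V_U(t)=\sum_{S\subseteq X_t\setminus U}\Lambda^{|S|}c_{S\cup U}^2,\qquad
\Phi_U(t)=\frac{P_U(t)^{2\nu}}{V_U(t)^{\nu-1}}.
\]
If $V_U(t)=0$ then $P_U(t)=0$, and we read the quotient as $0$.

Condition on the first $t$ answers, and let $x$ be the next query. If $x\in U$, or if the algorithm has halted, these quantities do not change. Otherwise
\[
P_U(t+1)=P_U(t)+\omega_xP_{U\cup\{x\}}(t),\qquad V_U(t+1)=V_U(t)+\Lambda V_{U\cup\{x\}}(t),
\]
where $\omega_x$ is a uniform sign. We use two standard inequalities:
\[
\frac{(y+y')^{2\nu}+(y-y')^{2\nu}}2\le(y^2+2\nu y'^2)^\nu,\qquad
\frac{(y+y')^\nu}{(w+w')^{\nu-1}}\le\frac{y^\nu}{w^{\nu-1}}+\frac{y'^\nu}{w'^{\nu-1}}.
\]
The first, for real $y,y'$, is a form of Bonami's two-point inequality~\cite{Bon70}, and follows from $\binom{2\nu}{2l}\le\binom\nu l(2\nu)^l$. The second, for nonnegative arguments, is H\"older's inequality. Applying them in this order shows that the conditional expectation of $\Phi_U(t+1)$ is at most
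\[
\Phi_U(t)+\zeta\,\Phi_{U\cup\{x\}}(t),\qquad\text{where }\zeta=\frac{(2\nu)^\nu}{\Lambda^{\nu-1}}=16\nu\,8^{-\nu}.
\]
Bound the last term by $\zeta\sum_{x'\in\mathcal I}\Phi_{U\cup\{x'\}}(t)$, and let $F_t=\max_U\E[\Phi_U(t)]$. We get $F_{t+1}\le(1+\zeta2^\nu)F_t$. Since $F_0=\max_Uc_U^2\le1$ and $\nu\ge8$,
\[
F_{2^\nu}\le\exp(\zeta4^\nu)=\exp(16\nu2^{-\nu})\le2 .
\]

Let $P=P_\emptyset(2^\nu)$, and note that $V_\emptyset(2^\nu)=V_\mu(X)$. By~\eqref{eq:inversion}, $1+P$ is the likelihood ratio of the transcript. Hence $P\ge-1$, and the total variation distance is $\E[\max(0,-P)]$. The event $V_\mu(X)>\eta$ contributes at most its probability. Its complement contributes at most
\[
\E\big[P^{2\nu}\,\mathbf 1_{V_\mu(X)\le\eta}\big]^{1/(2\nu)}\le(2\eta^{\nu-1})^{1/(2\nu)}\le2\eta^{1/4}.\qedhere
\]
\end{proof}

\subsection{Good Keys Are Easy to Come By}\label{sec:good}

For $w\in\F^i$, let $W_w$ be the common kernel of $\lambda_{w_{<1}},\dots,\lambda_{w_{<i}}$. It has codimension $i$ over $\F$. Whatever the offsets, the points whose label starts with $w$ form a coset of $W_w$, by~\eqref{eq:theta}.

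Some differences between points are unusually likely to stay inside a piece. To keep track of them, define for $0\le j\le r$
\[
E_j=\{(u,v):u_l=0\text{ for }l\le j,\ \ v_l=0\text{ for }l\le j-2\}.
\]
This subspace has codimension at least $2j-2$ over $\F$. The \emph{order} $\ord(p)$ of a point is the largest $j\le r$ with $p\in E_j$.

\begin{definition}[Goodness]
The map $G$ is \emph{good} for $X\subseteq\F_2^n$ if the following hold.
\begin{itemize}
\item[(G1)] For all $0\le i\le d$ and $w\in\F^i$, each coset of $W_w$ contains $Gx$ for at most $RB^{d-i}$ elements $x\in X$.
\item[(G2)] For all $0\le j\le d+1$, at most $B^{2d+1-2j}$ ordered pairs of distinct $x,x'\in X$ satisfy $G(x+x')\in E_j$.
\end{itemize}
\end{definition}

The proof that (G1) is likely counts independent tuples, as in the analysis of linear hashing~\cite{ADM99} and in~\cite{CCM26}.

\begin{lemma}\label{lem:good}
If $|X|\le B^{d-1}$, then $G$ is good for $X$ with probability at least $1-r/B$.
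\end{lemma}
\begin{proof}
If $W\subseteq\F^{2r}$ has codimension $c$ over $\F$, then $G^{-1}(W)$ is a uniformly random subspace of $\F_2^n$ of codimension $kc$. So \cref{lem:linear} applies to it.

For (G1), fix $w\in\F^i$ and put $t=2d$, so that $R=2^t$. Consider the ordered, affinely independent $(t+1)$-tuples from $X$ that lie in a single coset of $G^{-1}(W_w)$. Their expected number is at most $|X|^{t+1}B^{-it}\le B^{d-1}B^{(d-1-i)t}$. A coset holding $\ell>RB^{d-i}$ elements of $X$ contains at least
\[
\ell\prod_{l=1}^t(\ell-2^{l-1})\ge(\ell/2)^t\ge B^{(d-i)t}
\]
such tuples. By Markov's inequality, (G1) fails for $w$ with probability at most $B^{d-1-t}=B^{-d-1}$. There are at most $2B^d$ words $w$.

For (G2), the expected number of pairs is at most $B^{2d-2}B^{2-2j}$, so each $j$ fails with probability at most $1/B$. The total failure probability is at most $(d+4)/B\le r/B$.
\end{proof}

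\subsection{Darts, Cells, and Collisions}\label{sec:cells}

In \cref{sec:cells,sec:cycles}, fix a set $X$ and a map $G$ that is good for it. By (G2) with $j=d+1$, any two distinct elements of $X$ have images whose difference has order at most $d$. In particular $G$ is injective on $X$, and we identify $X$ with its image in $\F^{2r}$.

Let $\theta_0,\theta_1$ be two copies of the labelling $\theta$, built from independent offsets. A \emph{dart} is a pair $\alpha=(p,\epsilon)\in X\times\{0,1\}$. Its label is $\theta(\alpha)=\theta_\epsilon(p)$, and its \emph{partner} is $\bar\alpha=(p,1-\epsilon)$. For distinct darts $\alpha=(p,\epsilon)$ and $\beta=(p',\epsilon')$, let $\ord(\alpha,\beta)=\ord(p+p')$ if $\epsilon=\epsilon'$, and $\ord(\alpha,\beta)=0$ otherwise. Thus $\ord(\alpha,\beta)\le d$ always.

\begin{definition}[Cell graph]
The \emph{cell} of a dart is the prefix of length $d$ of its label. The \emph{cell graph} $\Gamma$ is the multigraph on $\F^d$ in which each $p\in X$ is an edge joining the cells of its two darts. A cell is \emph{active} if it contains two darts with the same label.
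\end{definition}

We count a loop as a cycle of length $1$, and a pair of parallel edges as a cycle of length $2$. By (G1),
\begin{equation}\label{eq:load}
\text{at most $2RB^{d-i}$ darts have a label starting with any given word of length $i\le d$.}
\end{equation}
In particular, each cell contains at most $2R$ darts.

Let $T$ be a set of words of length less than $r$ that is closed under taking prefixes. Suppose that the offsets $a_w$ with $w\in T$ are revealed in both copies. By~\eqref{eq:theta}, this determines the shortest prefix of $\theta(\alpha)$ that is not in $T$. Write $i_T(\alpha)$ for the length of this prefix. The remaining coordinates of $\theta(\alpha)$ are conditionally independent and uniform, since each one uses a fresh offset.

\begin{lemma}\label{lem:collision}
Conditioned on the offsets indexed by $T$, for all distinct darts $\alpha,\beta$ and all $\ell\le r$,
\[
\Pr[\lcp(\theta(\alpha),\theta(\beta))\ge\ell]\le B^{\max\{i_T(\alpha),\,\ord(\alpha,\beta)\}+2-\ell}.
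\]
\end{lemma}
\begin{proof}
Let $i=i_T(\alpha)$ and $j=\ord(\alpha,\beta)$. We may assume $\ell>\max\{i,j\}+2$. If the darts belong to different copies, condition also on all offsets in the copy of $\beta$. The probability is then at most $B^{i-\ell}$.

Otherwise, let $\Delta=(u,v)$ be the difference of the two points, and let $z=\theta(\alpha)$. The event requires $\lambda_{z_{<l}}(\Delta)=0$ for every $l\le\ell$. We know that $\Delta\in E_j\setminus E_{j+1}$. If $v_l=0$ for all $l\le j-1$, then $\lambda_{z_{<j+1}}(\Delta)=u_{j+1}\ne0$, and the event is impossible. If not, consider any $l$ with $\max\{i,j\}+2\le l\le\ell$. Property (P) applies to the $l$-th equation, and $z_{l-1}$ is uniform given the earlier coordinates. So this equation holds with probability at most $2r/B$ given $z_{<l-1}$, which determines all the earlier equations. The event therefore has probability at most $(2r/B)^{\ell-\max\{i,j\}-1}$, and $(2r)^r\le B$.
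\end{proof}

\begin{lemma}\label{lem:active}
Condition on the offsets indexed by words of length less than $d$, which determine $\Gamma$. Then the cells are active independently, each with probability at most $2R^2B^{-9}$.
\end{lemma}
\begin{proof}
Whether the cell $w$ is active now depends only on offsets indexed by words starting with $w$. This gives independence. A cell contains at most $2R^2$ unordered pairs of darts. By \cref{lem:collision} with $\ell=r$, each pair shares a label with probability at most $B^{d+2-r}=B^{-9}$.
\end{proof}

\subsection{Counting Cycles}\label{sec:cycles}

To \emph{expose} a set $Z$ of cells is to reveal, in both copies, the offsets indexed by the set $T$ of proper prefixes of members of $Z$. For every dart $\alpha$, with cell $z$ say, this determines $\lcp(z,z')$ for each $z'\in Z$. In particular, it determines which darts lie in each cell of $Z$. Moreover,
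\begin{equation}\label{eq:depth}
i_T(\alpha)\le\lcp(z,Z)+1 .
\end{equation}

\begin{lemma}\label{lem:cycles}
For every $Z\subseteq\F^d$ and $L\ge1$, conditioned on any outcome of exposing $Z$, the expected number of cycles of length $L$ in $\Gamma$ is at most $(|Z|+1)B^{6L}$.
\end{lemma}
\begin{proof}
Describe a cycle by its \emph{corners} $(\alpha_t,z^t,\beta_t)$ for $1\le t\le L$, where the superscript is now an index. Here $\alpha_t\ne\beta_t$ are the two darts of the cycle in the cell $z^t$, and $\alpha_{t+1}=\bar\beta_t$, with indices read cyclically. So $z^{t+1}$ is the cell of $\bar\beta_t$. The \emph{rank} of corner $t$ is
\[
\max\{\lcp(z^t,Z),\ \ord(\alpha_t,\beta_t),\ \lcp(z^t,z^{t+1})\}\in\{0,\dots,d\}.
\]
Start the cycle at a corner of largest rank. Let $J_t$ be the maximum of this rank and of all $\lcp(z^{t'},z^{t''})$ with $1\le t'<t''\le t+1$. Then $J_1$ is the rank of the first corner, and $z^{L+1}=z^1$ gives
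\[
J_1\le J_2\le\dots\le J_L=d .
\]
There are at most $(d+1)^L$ such \emph{profiles}. Fix one.

Call a list of $t$ corners \emph{valid} if its darts lie in the stated cells, $\alpha_{t'+1}=\bar\beta_{t'}$ for $t'<t$, its first corner has the largest rank, and it produces the prescribed values $J_1,\dots,J_t$. Whether a given list is valid is determined by exposing $Z\cup\{z^1,\dots,z^t\}$. We may thus bound the expected number of valid lists one corner at a time.

\smallskip\noindent\emph{The first corner.} Put $j=J_1$ and $i=\lcp(z^1,Z)\le j$. Suppose first that $i=j$ or $\lcp(z^1,z^2)=j$. For each $i$, by~\eqref{eq:load}, the dart $\beta_1$ belongs to a known set of at most $(|Z|+1)\cdot2RB^{d-i}$ darts. If $i<j$, its label must agree with that of $\bar\beta_1$ in the first $j$ coordinates. By \cref{lem:collision} and~\eqref{eq:depth}, this has probability at most $B^{i+3-j}$. For $i=j$ we can use the same bound, as it exceeds $1$. Given $\beta_1$, there are at most $2R$ choices of $\alpha_1$. Summing over $i$, this case contributes at most $4R^2(d+1)(|Z|+1)B^{d-j+3}$ in expectation.

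In the remaining case, $\ord(\alpha_1,\beta_1)=j>0$. By (G2), there are at most $2B^{2d+1-2j}$ such ordered pairs of darts. We need only consider those with $i\le j$, and each of them shares a cell with probability at most $B^{j+3-d}$. This case contributes at most $2B^{d-j+4}$. Altogether, the expected number of valid first corners is at most
\begin{equation}\label{eq:first}
(|Z|+1)\,B^{d-J_1+5}.
\end{equation}

\smallskip\noindent\emph{A later corner.} Let $t\ge2$. Fix a valid list of $t-1$ corners, and condition on the exposure of $Z'=Z\cup\{z^1,\dots,z^{t-1}\}$. The dart $\alpha_t=\bar\beta_{t-1}$ is fixed, so an extension is specified by $\beta_t$. If $J_t=J_{t-1}$, we simply use that there are at most $2R$ extensions.

Suppose $J_t>J_{t-1}$. Then $\lcp(z^{t+1},z^{t'})=J_t$ for some $t'\le t$. We cannot have $t'=t$, because corner $t$ has rank at most $J_1<J_t$. Hence, by~\eqref{eq:load}, $\bar\beta_t$ belongs to a set of at most $2RL\,B^{d-J_t}$ darts, and this set is determined by the exposure of $Z'$. The bound on the rank of corner $t$ and the definition of $J_{t-1}$ also require
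\[
\lcp(z^t,Z')\le J_{t-1}\qquad\text{and}\qquad\ord(\alpha_t,\beta_t)\le J_{t-1}.
\]
The first condition is determined by the exposure, and the second is not random. By \cref{lem:collision} and~\eqref{eq:depth}, a candidate $\beta_t$ meeting both lies in the cell of $\alpha_t$ with probability at most $B^{J_{t-1}+3-d}$. So the expected number of valid extensions is at most
\begin{equation}\label{eq:later}
2RL\,B^{3+J_{t-1}-J_t}.
\end{equation}

\smallskip\noindent\emph{Multiplying.} The profile increases at most $d$ times, and its increments sum to $d-J_1$. By~\eqref{eq:first} and~\eqref{eq:later}, the expected number of valid lists of length $L$ is at most
\[
(|Z|+1)\,B^{d-J_1+5}\cdot(2RB^3)^{L-1}L^d\,B^{J_1-d}\le(|Z|+1)\,B^{3L+2}\,(2R\cdot2^d)^L,
\]
where we used $L\le2^L$. Summing over the profiles and applying~\eqref{eq:slack} gives at most $(|Z|+1)B^{4L+2}\le(|Z|+1)B^{6L}$.
\end{proof}

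Call $S\subseteq X$ \emph{even} if every label is carried by an even number of the $2|S|$ darts of $S$. Let $\ev(S)$ be the probability, over $\theta_0$ and $\theta_1$, that $S$ is even.

\begin{lemma}\label{lem:even}
If $G$ is good for $X$, then $\sum_{\emptyset\ne S\subseteq X}\Lambda^{|S|}\ev(S)\le1/B$.
\end{lemma}
\begin{proof}
View $S$ as a set of edges of $\Gamma$, and let $\ell(S)$ be the number of cells it touches. Then $|S|\le R\,\ell(S)$. If $S$ is even, all its degrees in $\Gamma$ are even and all the cells it touches are active. By \cref{lem:active}, the sum in the statement is therefore at most
\[
\E\sum_S\big(2R^2B^{-9}\Lambda^R\big)^{\ell(S)},
\]
where the expectation is over $\Gamma$, and $S$ ranges over the nonempty edge sets of $\Gamma$ with all degrees even.

Every component of such an $S$ contains a cycle. Choose one in each component, obtaining a nonempty family $\mathcal C$ of vertex-disjoint cycles. Let $\ell(\mathcal C)$ be their total length, so $\ell(\mathcal C)\le\ell(S)$. Given $\Gamma$, $\mathcal C$ and $\ell(S)$, there are at most $4^{R\ell(S)}$ possibilities for $S$. Indeed, a breadth-first search started from $\mathcal C$ recovers $S$ if it is told, at each cell it reaches, which of the at most $2R$ darts there belong to $S$. By~\eqref{eq:slack}, $2R^2(4\Lambda)^RB^{-9}\le B^{-8}$. Summing a geometric series over $\ell(S)$ leaves the bound
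\[
2\,\E\sum_{\mathcal C}B^{-8\ell(\mathcal C)}.
\]

Fix lengths $L_1,\dots,L_c\ge1$ with sum $\ell$. The presence in $\Gamma$ of a given cycle is determined by exposing its cells. We may thus apply \cref{lem:cycles} to $c$ cycles in turn, each time taking for $Z$ the cells of the earlier ones, so that $|Z|+1\le\ell$. The expected number of sequences of vertex-disjoint cycles with these lengths is then at most $\ell^cB^{6\ell}$. There are at most $2^\ell$ choices of lengths, and each family of $c$ cycles can be ordered in $c!$ ways. Hence our sum is at most
\[
2\sum_{\ell\ge1}B^{-8\ell}\sum_{c\ge1}\frac{2^\ell\,\ell^c\,B^{6\ell}}{c!}\le2\sum_{\ell\ge1}(2eB^{-2})^\ell\le\frac1B.\qedhere
\]
\end{proof}

\subsection{Assembling the pieces: Proof of \texorpdfstring{\cref{thm:main}}{the main theorem}}\label{sec:together}

\begin{proof}[Proof of \cref{thm:main}]
Fix $s$. For a key $\kappa$, let $\mu^\kappa$ be the distribution of $(\chi_f,\chi_g)$ given $\kappa$. We write a subset of $\mathcal I$ as $S=S_f\sqcup S_g$, according to the function queried. Let $\odd(S_f)$ be the set of labels that occur an odd number of times among the $\theta(Gx)$, $x\in S_f$. Define $\odd'(S_g)$ likewise from the $\theta'(G'y)$, $y\in S_g$.

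Fix the offsets and average over $h$. By~\eqref{eq:f0g0}, the expectation of $\omega_S$ is zero unless $\odd(S_f)=\odd'(S_g)$. The labellings $\theta$ and $\theta'$ are independent, since one uses the offsets $a_w$ and the other the offsets $b_w$. Therefore
\[
|\widehat{\mu^\kappa}(S)|\le\sum_{O\subseteq\F^r}\Pr[\odd(S_f)=O]\,\Pr[\odd'(S_g)=O].
\]
The sum $\sum_O\Pr[\odd(S_f)=O]^2$ is the probability that two independent copies of $\theta$ produce the same set $O$, which is exactly $\ev(S_f)$. Writing $\ev'$ for the analogue for $\theta'$, Cauchy--Schwarz gives
\[
\widehat{\mu^\kappa}(S)^2\le\ev(S_f)\,\ev'(S_g).
\]

Now fix $X=X_f\sqcup X_g$ with $|X|\le B^{r-12}=B^{d-1}$. If $G$ is good for $X_f$ and $G'$ is good for $X_g$, then \cref{lem:even} and its counterpart for $\theta'$ yield
\[
V_{\mu^\kappa}(X)\le(1+1/B)^2-1\le3/B .
\]
By \cref{lem:good}, then, $\Pr_\kappa[V_{\mu^\kappa}(X)>3/B]\le2r/B$ for every such $X$.

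Apply \cref{lem:adaptive} to each $\mu^\kappa$ with $\eta=3/B$, and average over $\kappa$. The set $X$ in that lemma is generated on a uniformly random input, so it is independent of $\kappa$. By convexity of total variation distance,
\[
\|\mu_s-\rho\|_{\tv}\le\E_X\Pr_\kappa[V_{\mu^\kappa}(X)>3/B]+2(3/B)^{1/4}\le\frac{2r}B+2(3/B)^{1/4}\le3B^{-1/4}.
\]

For the consequence, choose $s$ uniformly. By \cref{lem:partition}, an algorithm for extremal Forrelation must recover $s$ with probability at least $2/3$. With at most $B^{r-12}$ queries, a deterministic algorithm does so with probability at most $\frac12+3B^{-1/4}$, and hence so does a randomized one. Finally,
\[
\log_2B^{r-12}=kr-12k\ge m-r-12m/r=n/2-O(n/\log n).\qedhere
\]
\end{proof}

\appendix

\section{Along the way: An optimal non-adaptive lower bound}\label{app:na}

Here we use the instances of~\cite{CCM26}, written in coordinates. Choose independently and uniformly a permutation $\pi$ of $\F_2^m$, a function $h\colon\F_2^m\to\F_2$, and an invertible $n\times n$ matrix $G$ over $\F_2$. For $u,v\in\F_2^m$, let
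\[
f_0(u,v)=\langle u,\pi(v)\rangle+h(v),\qquad g_0(u,v)=\langle\pi^{-1}(u),v\rangle+h(\pi^{-1}(u))+s .
\]
Put $f(x)=f_0(Gx)$ and $g(y)=g_0(G^{-T}y)$. Summing over $u$ in the Fourier transform of $f_0$ shows that $g=\tilde f+s$. In this appendix, $\mu_s$ is the transcript distribution on these instances. We prove that for every fixed set of $q\le M$ queries,
\begin{equation}\label{eq:na}
\|\mu_0-\mu_1\|_{\tv}\le30\sqrt{q/M},
\end{equation}
which implies \cref{thm:na}.

We replace the switching argument of~\cite{CCM26} by a Fourier estimate, which needs no uniform bound on the number of queries in a coset. The following lemma is in the spirit of known bounds on the Fourier coefficients of a random permutation~\cite{EMM19,Din24}.

\begin{lemma}\label{lem:injection}
Let $1\le t\le M/2$ and $a+b\le t$. Let $Y\subseteq\F_2^m$ omit $b$ points, and let $w_1,\dots,w_a\in\F_2^m$ be nonzero. If $(y_1,\dots,y_a)$ is a uniformly random sequence of distinct points of $Y$, then
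\[
\big|\E(-1)^{\sum_i\langle w_i,y_i\rangle}\big|\le(16t/M)^{a/2}.
\]
\end{lemma}
\begin{proof}
The indicator that the $y_i$ are distinct equals $\det(\mathbf 1_{y_i=y_j})=\sum_{\sigma}\operatorname{sgn}(\sigma)\prod_i\mathbf 1_{y_i=y_{\sigma(i)}}$. Multiply by $(-1)^{\sum_i\langle w_i,y_i\rangle}$ and sum over $Y^a$. The term of $\sigma$ factors over the cycles of $\sigma$. In absolute value, a fixed point contributes at most $b\le t$, because $w_i\ne0$. Each longer cycle contributes at most $M$, and there are at most $a/2$ of those. So if $\sigma$ has $c(\sigma)$ cycles, its term is at most $t^{c(\sigma)}(M/t)^{a/2}$ in absolute value. Now $\sum_\sigma t^{c(\sigma)}=t(t+1)\cdots(t+a-1)\le(2t)^a$, and the number of sequences of distinct points is at least $(M-t)^a\ge(M/2)^a$. Dividing gives the bound.
\end{proof}

Fix the queries and $G$. Group the queries $(u,v)$ to $f_0$ into \emph{rows} according to $v$, and the queries $(u,v)$ to $g_0$ into \emph{columns} according to $u$. Rows and columns are both called \emph{lines}. For a row $\ell$, let $\Sigma_\ell\subseteq\F_2\times\F_2^m$ be the span of the vectors $(1,u)$ over its queries. For a column, use the vectors $(1,v)$ instead. The answers in row $v$ and in column $u$ are values of the linear functionals
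\[
(\epsilon,w)\mapsto\epsilon h(v)+\langle w,\pi(v)\rangle\qquad\text{and}\qquad(\epsilon,w)\mapsto\epsilon\big(h(\pi^{-1}(u))+s\big)+\langle\pi^{-1}(u),w\rangle,
\]
restricted to the corresponding $\Sigma_\ell$. The transcript is thus equivalent to an element of the group $\prod_\ell\Sigma_\ell^*$. The characters of this group are indexed by tuples $\xi=((\epsilon_\ell,w_\ell))_\ell\in\prod_\ell\Sigma_\ell$. Let $c_s(\xi)$ be the expectation of the character $\xi$, over $\pi$ and $h$.

\begin{lemma}\label{lem:coefficient}
If $\xi$ has exactly $t$ nonzero components, with $1\le t\le M/2$, then $|c_s(\xi)|\le(64t/M)^{t/2}$.
\end{lemma}
\begin{proof}
Let $I$ and $J$ be the sets of rows and of columns on which $\xi$ is nonzero. Condition on the partial matching $P=\{(v,\pi(v)):v\in I,\ \pi(v)\in J\}$. There are at most $\binom{|I|}c\binom{|J|}c\,c!\le\binom t{2c}t^c$ possibilities for $P$ with $c$ edges, and each has probability at most $(2/M)^c$.

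Let $I'\subseteq I$ and $J'\subseteq J$ be the lines that $P$ leaves unmatched. If one of them has $\epsilon_\ell=1$, then the corresponding bit of $h$ occurs exactly once in the character, and the conditional expectation is zero. Otherwise all of them have $w_\ell\ne0$. The character is then a sign depending only on $P$, $h$ and $s$, multiplied by
\[
\prod_{v\in I'}(-1)^{\langle w_v,\pi(v)\rangle}\prod_{u\in J'}(-1)^{\langle\pi^{-1}(u),w_u\rangle}.
\]
Given $P$, the maps $\pi|_{I'}$ and $\pi^{-1}|_{J'}$ are independent uniform injections into $\F_2^m\setminus J$ and $\F_2^m\setminus I$ respectively. This is because every pair of such injections has the same number of completions to a permutation. Applying \cref{lem:injection} to both, with $|I'|+|J'|=t-2c$, gives
\[
|c_s(\xi)|\le\sum_c\binom t{2c}\Big(\frac{2t}M\Big)^c\Big(\frac{16t}M\Big)^{t/2-c}\le2^t\Big(\frac{16t}M\Big)^{t/2}.\qedhere
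\]
\end{proof}

\begin{proof}[Proof of \cref{thm:na}]
Let $T=\sum_\ell(|\Sigma_\ell|-1)$. The number of $\xi$ with $t$ nonzero components is at most $T^t/t!\le(eT/t)^t$, and is zero for $t>T$. If $T\le M/400$, \cref{lem:coefficient} gives
\[
\sum_{\xi\ne0}c_s(\xi)^2\le\sum_{t\ge1}(64eT/M)^t\le400\,T/M .
\]
By Parseval and Cauchy--Schwarz, $\mu_s(\cdot\mid G)$ is then within $10\sqrt{T/M}$ of the uniform distribution on $\prod_\ell\Sigma_\ell^*$, which does not depend on $s$. Hence
\[
\|\mu_0(\cdot\mid G)-\mu_1(\cdot\mid G)\|_{\tv}\le20\sqrt{T/M}.
\]
This also holds when $T>M/400$, since the right side then exceeds $1$.

It remains to average over $G$. Choosing a basis of $\Sigma_\ell$ among the queries of $\ell$ shows that $|\Sigma_\ell|-1$ is at most the number of nonempty affinely independent sets of queries in $\ell$. By \cref{lem:linear}, $j$ given affinely independent queries to the same function fall in one line with probability at most $M^{1-j}$. Therefore
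\[
\E[T]\le\sum_{j\ge1}\binom qjM^{1-j}\le M(e^{q/M}-1)\le2q .
\]
Convexity of total variation distance and Jensen's inequality now give~\eqref{eq:na}.
\end{proof}

\section{Testing bentness}\label{app:testing}

\begin{proof}[Proof of \cref{cor:testing}]
A bent function on $n\ge4$ variables has degree at most $n/2$ over $\F_2$~\cite{Rot76}, so there are at most $2^{(1/2+o(1))2^n}$ of them. A Hamming ball of relative radius $1/10$ contains at most $2^{0.47\cdot2^n}$ functions. Hence a uniformly random function is $1/10$-far from every bent function with probability $1-o(1)$. The function $f$ of \cref{sec:construction} is always bent, by \cref{lem:partition}. A tester with error at most $1/3$ therefore distinguishes $f$ from a uniformly random function with advantage $1/3-o(1)$. By \cref{thm:main}, it must make more than $B^{r-12}$ queries.
\end{proof}

\end{document}
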